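\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\ex}{\partial_{\mathrm{e}}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\dnw}{\mathop{\downarrow}\nolimits}
\newcommand{\Sup}[1]{{\textstyle\bigvee}\phi[#1]}
\newcommand{\lsc}{lower semicontinuous}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{WT}{Wehrung's Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{parag}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

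\begin{document}

\title[Intervals without completeness]
{Intervals of interpolation groups without norm-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wehrung proved that the norm-closed intervals of an Archimedean
norm-complete dimension group correspond to the affine \lsc\ functions
on its state space that satisfy an integrality condition at the discrete
extremal states. We determine all interpolation groups with order-unit
for which this correspondence holds. For a countable group, we show that
all these functions come from intervals if and only if extremal states of
large degree stay away from the closed convex hull of those of bounded
degree. Without such a hypothesis no pointwise description is possible,
since the continuous functions that come from intervals can form a
complete analytic set. The same geometric condition decides when all
strictly positive functions of this kind are ranks over a separable
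unital C*-algebra of stable rank one.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(G,u)$ be a partially ordered abelian group with order-unit, with
state space $S$. Each interval of $G$ has a pointwise supremum on $S$,
and $\Sigma(G,u)$ denotes the set of these suprema. They are affine and
\lsc, and their value at a discrete extremal state $s$ lies in
$s[G]\cup\{+\infty\}$. Call a function with these properties
\emph{admissible}. Our starting point is the following result
\cite[Theorem 2.13 and Corollary 3.2]{Wehr}.

\begin{WT}
If $G$ is an Archimedean norm-complete dimension group, then every
admissible function belongs to $\Sigma(G,u)$, and it is the supremum of
exactly one norm-closed interval.
\end{WT}

This extends to intervals the description of the elements of such a
group due to Goodearl and Handelman \cite{GH}, \cite[Theorem
15.7]{Good}, whose work on completions was carried over to perforated
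groups by Pardo \cite{Pard}. Completeness is a severe restriction: it
excludes every countable group with a non-discrete extremal state.

A parallel line of work does without completeness but excludes discrete
states. Antoine, Perera, Robert and Thiel \cite{APRT}, extending Thiel's
theorem for simple algebras \cite{Thi20}, proved that over a separable
unital C*-algebra of stable rank one \emph{without finite-dimensional
representations}, every strictly positive affine \lsc\ function on the
quasitrace simplex is a rank. See \cite{Thi26} for recent work on the
simple case.

We ask what happens when discrete states are present and completeness
is not. Let $G$ be any interpolation group with order-unit, possibly
perforated or non-Archimedean. The admissible functions always form the
completion of the space of intervals (Theorem~\ref{T:Compl}). Let $D_n$
be the set of extremal states $s$ with $s[G]=\frac1k\ZZ$ for some
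$k\leq n$, and consider the \emph{isolation condition}
\begin{equation}\tag{I}
\text{for every $n$ there is $m$ such that}\quad
\overline{\mathrm{conv}}\,D_n\cap\overline{\ex S\setminus D_m}
=\varnothing.
\end{equation}
We prove that (I) forces every admissible function to lie in
$\Sigma(G,u)$, and that for countable $G$ it is also necessary
(Theorem~\ref{T:Isol}).

Next, with no restriction on the size of $G$, we characterize the groups
that satisfy the full conclusion of Wehrung's Theorem, by two one-sided
conditions on Cauchy sequences (Theorem~\ref{T:Corr}). If $S$ is
metrizable, the first of them alone is equivalent to every admissible
function being in $\Sigma(G,u)$ (Theorem~\ref{T:Metr}). In particular,
this part of Wehrung's Theorem needs neither unperforation nor the
Archimedean property when $S$ is metrizable. In general the Archimedean
property cannot be omitted (Example~\ref{E:NonArch}).

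One would like to describe $\Sigma(G,u)$ for every $G$, by adding
further conditions at the states. This is impossible: there is a
countable Archimedean dimension group for which the continuous members
of $\Sigma(G,u)$ form a complete analytic set (Theorem~\ref{T:Anal}).

Finally, the arguments concerning (I) also apply to Cuntz semigroups.
They replace the absence of finite-dimensional representations in the
theorem of \cite{APRT} by a necessary and sufficient condition
(Theorem~\ref{T:Rank}).

\section*{Notation and Terminology}

We follow \cite{Good} and \cite{Wehr}, and put $\NN=\{1,2,\dots\}$.
Directed sets are nonempty. An \emph{interval} is an upward directed
lower set. An \emph{interpolation group} is a partially ordered abelian
group in which $a,b\leq c,d$ implies $a,b\leq z\leq c,d$ for some $z$.
For functions, $f\ll g$ means that $f(s)<g(s)$ for all $s$.

For a Choquet simplex $S$, we write $\ex S$ for its extreme boundary,
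$\Aff(S)$ for the Banach space of affine continuous real functions, and
$\varLambda(S)$ for the set of affine \lsc\ functions
$S\to\RR\cup\{+\infty\}$. A \emph{degree function} is a map
$\deg\colon\ex S\to\NN\cup\{\infty\}$. Given one, put
$\Gamma_s=\frac1k\ZZ$ if $\deg s=k<\infty$, and $\Gamma_s=\RR$ if
$\deg s=\infty$. Put also
\[
D_n=\{s\in\ex S\colon\deg s\leq n\},\qquad
F_n=\overline{\mathrm{conv}}\,D_n .
\]
Condition (I) makes sense in this generality. A function
$q\in\varLambda(S)$ is \emph{admissible} if
$q(s)\in\Gamma_s\cup\{+\infty\}$ for all $s\in\ex S$. The set $\Adm(S)$
of admissible functions is closed under directed suprema.

Let $(G,u)$ be a nonzero interpolation group with order-unit. Its state
space $S$ is a Choquet simplex \cite[Theorem 10.17]{Good}, and we give it
the degree function for which $\Gamma_s$ is the closure of $s[G]$. For
$x\in G$, the function $s\mapsto s(x)$ is denoted by $\hat x$ or
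$\phi(x)$, and $\|x\|=\sup_S|\hat x|$ is the order-unit (pseudo)norm.
Thus
\[
\Sigma(G,u)=\{\Sup{\ag}\colon\ag\text{ is an interval of }G\}
\subseteq\Adm(S).
\]
For $q\in\varLambda(S)$, we put
\[
\ag(q)=\{x\in G\colon\hat x\ll q\},\qquad
\dnw q=\{x\in G\colon\hat x\leq q\}.
\]

\section{Preliminaries; simplexes, ranked sets}\label{S:Prel}

\begin{parag}\label{Pa:Facts}
We shall use the following standard facts on a Choquet simplex~$S$.
\begin{itemize}
\item[(a)] (Bauer) On a nonempty compact convex set, an affine \lsc\
function attains its minimum at an extreme point
\cite[Theorem I.5.3]{Alf}.
\item[(b)] If $p,q\in\varLambda(S)$ and $p\leq q$ on $\ex S$, then
$p\leq q$. This follows from (a), as $p$ is a supremum of affine
continuous functions.
\item[(c)] (Dini) If $Q$ is an upward directed set of \lsc\ functions on
a compact space, $g$ is continuous and $g\ll\bigvee Q$, then $g\ll f$ for
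some $f\in Q$.
\item[(d)] For $t\in\ex S$ there is an affine upper semicontinuous
function $e_t\colon S\to[0,1]$ that equals $1$ at $t$ and $0$ at all
other extreme points. (Apply \cite[Lemma 2.5]{Wehr} to the negative of
the characteristic function of $\{t\}$.)
\end{itemize}
\end{parag}

The next definition lets us treat groups and Cuntz semigroups together.

\begin{definition}
Let $S$ be a Choquet simplex with a degree function. A \emph{ranked set}
over $S$ is a set $P$ with a transitive relation $\prec$ and a map
$\phi\colon x\mapsto\hat x$ into the bounded non-negative admissible
functions, such that
\begin{itemize}
\item[(R1)] if $x\prec y$, then $\hat x\leq f\leq\hat y$ for some
$f\in\Aff(S)$.
\end{itemize}
Directedness in $P$ refers to $\prec$. For $q\in\varLambda(S)$, put
\[
P_q=\{x\in P\colon\text{there is $y\in P$ with $x\prec y$ and
$\hat y<q$ on $\ex S$}\}.
\]
We say that $P$ is \emph{rich} if for every $q\gg0$ in $\varLambda(S)$,
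\begin{itemize}
\item[(R2)] $P_q$ is upward directed;
\item[(R3)] if $s\in\ex S$, $r\in\Gamma_s$ and $r<q(s)$, then
$\sup_{x\in P_q}\hat x(s)\geq r$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:Desc}
Let $U$ be a downward directed subset of a ranked set and let
$q\in\varLambda(S)$. If $\inf_{x\in U}\hat x(s)<q(s)$ for all
$s\in\ex S$, then $\hat x\ll q$ for some $x\in U$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of all $f\in\Aff(S)$ such that $\hat x\leq f$
for some $x\in U$. By (R1), $\mathcal F$ is downward directed, with
infimum $p=\inf_{x\in U}\hat x$. Hence $q-p\in\varLambda(S)$, and
$q-p\gg0$ by \ref{Pa:Facts}(a). By \ref{Pa:Facts}(c), $q-f\gg0$ for some
$f\in\mathcal F$.
\end{proof}

\begin{lemma}\label{L:Face}
Suppose that there is a rich ranked set over $S$, and let $n\in\NN$. Then
$\ex F_n=D_n$. For every compact $K\subseteq S$ disjoint from $F_n$, there
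is $g\geq0$ in $\Aff(S)$ that vanishes on $D_n$ and is strictly positive
on $K$.
\end{lemma}

\begin{proof}
Let $C$ be the cone of all $g\geq0$ in $\Aff(S)$ that vanish on $D_n$.
The common zero set $Z$ of $C$ is a closed face containing $D_n$. Let
$s\in\ex S\setminus D_n$. Since $\Gamma_s$ meets $(0,1/n)$, (R3) gives
$x\prec y$ with $\hat x(s)>0$ and $\hat y<1/n$ on $\ex S$. Being
admissible and non-negative, $\hat y$ vanishes on $D_n$. So (R1) gives
$g\in C$ with $g(s)>0$. Therefore $\ex Z=Z\cap\ex S=D_n$, and $Z=F_n$ by
the Krein--Milman Theorem. The last assertion follows by compactness,
taking a finite sum of elements of $C$.
\end{proof}

The following proposition is essentially known. For dimension groups,
see \cite[Lemma 2.4(b) and the proof of Lemma 2.10]{Wehr}, which rest on
approximation theorems from \cite{Good}; for perforated groups, compare
\cite[Theorem 3.5]{Pard}. We give a direct proof that will serve as a
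model in Section~\ref{S:Rank}. The set $V$ in it plays the part of
Thiel's ``chisels'' \cite{Thi20}.

\begin{proposition}\label{P:Rich}
Let $(G,u)$ be an interpolation group with order-unit, with state space
$S$, and let $q\in\varLambda(S)$.
\begin{itemize}
\item[\rm(a)] The set $\ag(q)$ is an interval.
\item[\rm(b)] If $s\in\ex S$, $r\in\Gamma_s$ and $r<q(s)$, then
$\sup_{x\in\ag(q)}s(x)\geq r$.
\item[\rm(c)] $(G^+,\leq)$ is a rich ranked set over $S$.
\end{itemize}
\end{proposition}

\begin{proof}
By the Goodearl--Handelman criterion \cite[Theorem 12.14]{Good}, every
$s\in\ex S$ satisfies
\begin{equation}\label{Eq:Min}
\min\{s(a),s(b)\}=\sup\{s(c)\colon0\leq c\leq a,b\}\qquad(a,b\in G^+).
\end{equation}
Applying this to $Nu-a$ and $Nu-b$ for large $N$, we get
\begin{equation}\label{Eq:Max}
\max\{s(a),s(b)\}=\inf\{s(c)\colon c\geq a,b\}\qquad(a,b\in G).
\end{equation}

(a) As $q$ is bounded below, $\ag(q)$ is a nonempty lower set. Let
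$a,b\in\ag(q)$. After a translation by a multiple of $u$, we may assume
that $a,b\geq0$. The set of common upper bounds of $a$ and $b$ is downward
directed, by interpolation. By \eqref{Eq:Max} and Lemma~\ref{L:Desc}, it
meets $\ag(q)$.

(b) After a translation, $q\gg0$ and $r>0$. Let $0<\rho<r$. By
\eqref{Eq:Min}, the set $V=\{x\in G^+\colon s(x)>\rho\}$ is downward
directed. For every $t\in\ex S$ there is $y\in G$ with $s(y)>\rho$ and
$t(y)<q(t)$. For $t=s$, this holds because $s[G]$ is dense in $\Gamma_s$.
For $t\neq s$, pick $w$ with $s(w)>t(w)$; then $y=kw-lu$ satisfies
$s(y)>\rho$ and $t(y)\leq0$ for suitable integers $k$, $l$. Now
\eqref{Eq:Max} gives $x\geq y,0$ with $t(x)<q(t)$, and $x\in V$. By
Lemma~\ref{L:Desc}, $V$ meets $\ag(q)$.

(c) By \ref{Pa:Facts}(a), $(G^+)_q=\ag(q)\cap G^+$. If $q\gg0$, this set
is cofinal in the interval $\ag(q)$.
\end{proof}

\section{Intervals and admissible functions; the isolation condition}

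In this section and the next, $(G,u)$ is a nonzero interpolation group
with order-unit and $S$ is its state space. We record two consequences
of Proposition~\ref{P:Rich}. Let $\eta>0$. Since $\ag(\eta)$ is directed
and contains $0$,
\begin{equation}\label{Eq:Small}
\text{if $\hat x\ll\eta$, then there is $v\geq0,x$ with $\|v\|<\eta$.}
\end{equation}
By part (b) of the proposition and \ref{Pa:Facts}(b),
\begin{equation}\label{Eq:Approx}
q\leq\Sup{\ag(q+\eta)}\leq q+\eta\qquad\text{for all }q\in\Adm(S).
\end{equation}

The \emph{uniform distance} between $p,q\in\varLambda(S)$ is the infimum,
possibly infinite, of all $\eta\geq0$ with $p\leq q+\eta$ and
$q\leq p+\eta$. Since the groups $\Gamma_s$ are closed, $\Adm(S)$ is
complete for this distance.

\begin{theorem}\label{T:Compl}
The map $\ag\mapsto\Sup{\ag}$ identifies $\Adm(S)$ with the completion of
the space of intervals of $G$ for the Hausdorff pseudo-distance. Thus
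$\Sigma(G,u)=\Adm(S)$ if and only if that space is complete. The
norm-closure of an interval with supremum $q$ is $\dnw q$.
\end{theorem}

\begin{proof}
Let $\bg$ be an interval with supremum $q$ and let $x\in G$. We argue as
in \cite[Proposition 2.15]{Wehr}. For $y\in\bg$ we have
$\hat x\leq q+\|x-y\|$. Conversely, let $\eta>0$ and $\hat x\ll q+\eta$.
By \ref{Pa:Facts}(c) there is $y\in\bg$ with $\hat x-\hat y\ll\eta$, and
by \eqref{Eq:Small} there is $v\geq x-y$ with $\|v\|<\eta$. Then
$x-v\in\bg$. Hence
\[
\mathrm{dist}(x,\bg)=\inf\{\eta\geq0\colon\hat x\leq q+\eta\}.
\]
This gives the last assertion, and shows that our map preserves
distances. Its range is dense by \eqref{Eq:Approx}.
\end{proof}

The question is therefore whether the error $\eta$ in \eqref{Eq:Approx}
can be removed. At extreme points of degree at most $1/\eta$, integrality
removes it. Condition (I) allows us to compensate for it at all other
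extreme points at once.

\begin{lemma}\label{L:Suff}
Let $P$ be a rich ranked set over a simplex $S$ that satisfies {\rm(I)}.
Then every admissible $q\gg0$ equals $\Sup{\ag}$ for some upward directed
$\ag\subseteq P$.
\end{lemma}

\begin{proof}
Say that $y\in P$ is \emph{$(n,\delta)$-good} if $\hat y\leq q$ on $D_n$
and $\hat y+\delta\leq q$ on $\ex S\setminus D_n$. This persists when $n$
increases or $\delta>0$ decreases. Let $\ag$ be the set of all $x$ such
that $x\prec y$ for some $y$ that is $(n,\delta)$-good for some $n\in\NN$
and $\delta>0$.

\begin{claim}
Let $n\in\NN$ and $0<\delta<\min q$. There are $\eta>0$ and $q'\gg0$ in
$\varLambda(S)$ such that $q'=q+\eta$ on $D_n$, $q'\geq q-\delta+\eta$ on
$S$, and $P_{q'}\subseteq\ag$.
\end{claim}

\begin{proof}[Proof of Claim]
Choose $m$ such that $K=\overline{\ex S\setminus D_m}$ is disjoint from
$F_n$. Take $g$ as in Lemma~\ref{L:Face}, scaled so that $g\leq\delta$.
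Choose $\eta\in(0,1/m]$ with $g\geq2\eta$ on $K$, and put $q'=q-g+\eta$.
Only the inclusion needs proof. Suppose that $\hat y<q'$ on $\ex S$. Then
$\hat y+\eta\leq q$ on $\ex S\setminus D_m$. For $s\in D_m$ we have
$\hat y(s)<q(s)+1/\deg s$, and so $\hat y(s)\leq q(s)$ because both
functions are admissible. Thus $y$ is $(m,\eta)$-good.
\end{proof}

By the Claim and (R2), $\ag$ is nonempty. Let $x_1,x_2\in\ag$. There are
$n$, $\delta<\min q$, and $(n,\delta)$-good elements $y_1$, $y_2$ with
$x_i\prec y_i$. Take $\eta$ and $q'$ from the Claim. Then
$\hat y_i+\eta\leq q'$ on $\ex S$ and $\hat y_i$ is finite, so
$x_1,x_2\in P_{q'}$. By (R2) they have an upper bound in
$P_{q'}\subseteq\ag$. Hence $\ag$ is upward directed, and $p=\Sup{\ag}$
belongs to $\varLambda(S)$.

Let $s\in\ex S$. Clearly $p(s)\leq q(s)$. If $\deg s<\infty$, apply the
Claim with $n=\deg s$. Every $r\in\Gamma_s$ with $r\leq q(s)$ satisfies
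$r<q'(s)$, so $p(s)\geq q(s)$ by (R3). If $\deg s=\infty$, the Claim and
(R3) give $p(s)\geq q'(s)\geq q(s)-\delta$ for all small $\delta$. So
$p=q$ on $\ex S$, and hence on $S$.
\end{proof}

\begin{lemma}\label{L:Nec}
Let $P$ be a rich ranked set over a simplex $S$ that fails {\rm(I)}, and
let $B\subseteq P$ be countable. Then some admissible
$q\colon S\to[\frac12,1]$ is not the supremum of any upward directed
subset of $\phi[B]$.
\end{lemma}

\begin{proof}
Fix $n$ such that $F_n$ meets $\overline{\ex S\setminus D_m}$ for every
$m$. List as $f_1,f_2,\dots$, with repetitions allowed, the functions in
$\phi[B]\cup\{1\}$ that are at least $1$ on $F_n$. The open set
$\{f_j>1-2^{-j-2}\}$ contains $F_n$, so it contains some $t_j\in\ex S$
with $\deg t_j>\max\{n,2^{j+2}\}$. Choose
$\varepsilon_j\in\Gamma_{t_j}\cap[2^{-j-2},2^{-j-1}]$ and put
\[
q=1-\sum_{j\geq1}\varepsilon_je_{t_j},
\]
with $e_t$ as in \ref{Pa:Facts}(d). The series converges uniformly, so
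$q\in\varLambda(S)$, and $\frac12\leq q\leq1$. For $s\in\ex S$, the number
$1-q(s)$ is the sum of those $\varepsilon_j$ for which $t_j=s$. Hence $q$
is admissible and $q=1$ on $D_n$. Since $\ex F_n=D_n$,
\ref{Pa:Facts}(a) gives $q=1$ on $F_n$.

Suppose that $q=\bigvee Q$ with $Q\subseteq\phi[B]$ upward directed. By
\ref{Pa:Facts}(c), some $f\in Q$ satisfies $f>1-1/n$ on $F_n$. As $f$ is
admissible, $f\geq1$ on $D_n$, and therefore on $F_n$. So $f=f_j$ for
some $j$. But then $f(t_j)>1-\varepsilon_j\geq q(t_j)$, which contradicts
$f\leq q$.
\end{proof}

\begin{theorem}\label{T:Isol}
If $S$ satisfies {\rm(I)}, then $\Sigma(G,u)=\Adm(S)$. If $G$ is
countable, then $\Sigma(G,u)=\Adm(S)$ if and only if $S$ satisfies
{\rm(I)}.
\end{theorem}

\begin{proof}
Both sets are invariant under addition of integers, so it suffices to
consider functions $q\gg0$. An interval with such a supremum contains
$x$ with $\hat x\gg0$, but need not contain $0$ if $G$ is perforated. We
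therefore use two ranked sets. For sufficiency, apply
Lemma~\ref{L:Suff} to $G^+$ and take the lower set generated by the
directed set obtained. For necessity, use
$P=\{x\in G\colon\hat x\geq0\}$ with the order of $G$. It is rich, because
$P_q=\ag(q)\cap P$ is cofinal in $\ag(q)$ for $q\gg0$. By
\ref{Pa:Facts}(c), every interval with strictly positive supremum has a
cofinal subset in $P$. So Lemma~\ref{L:Nec} applies with $B=P$.
\end{proof}

For metrizable $S$, condition (I) says that no sequence of extremal
states with degrees tending to infinity converges to a point of some
$F_n$. It holds if there are no discrete extremal states, if the degrees
are bounded, or if $S$ is finite-dimensional. It also holds for the group
of eventually constant sequences $x$ with $x(i)\in\frac1{i!}\ZZ$, which is
not complete and has infinitely many discrete extremal states. It fails
for the group of continuous piecewise linear functions on $[0,1]$ with
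integer coefficients, where evaluation at $0$ has degree $1$ and
evaluation at $1/k$ has degree $k$.

\section{Norm-closed intervals; one-sided completeness}

Consider the following conditions on $(G,u)$.
\begin{itemize}
\item[(M)] For every Cauchy sequence $(x_n)$ of $G$ there is an
increasing sequence $(y_n)$ of $G$ with $\|x_n-y_n\|\to0$.
\item[(C)] If $(c_n)$ is a decreasing Cauchy sequence and $a,b\leq c_n$
for all $n$, then there is $c\geq a,b$ with $\hat c\leq\hat c_n$ for all
$n$.
\end{itemize}
Norm-complete groups satisfy (M), with $(y_n)$ constant. Lattice-ordered
groups satisfy (C), with $c=a\vee b$. So do Archimedean norm-complete
groups, with $c=\lim c_n$, because their order is determined by the
states \cite[Theorem 4.14]{Good}. The next result therefore contains
Wehrung's Theorem. The Claim in its proof adapts the construction of
\cite[Lemma 2.10]{Wehr}.

\begin{theorem}\label{T:Corr}
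The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\ag\mapsto\Sup{\ag}$ is a bijection from the set of
norm-closed intervals of $G$ onto $\Adm(S)$;
\item[\rm(ii)] for every $q\in\Adm(S)$, the set $\dnw q$ is an interval
with supremum~$q$;
\item[\rm(iii)] $G$ satisfies {\rm(M)} and {\rm(C)}.
\end{itemize}
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) follows from the last assertion of
Theorem~\ref{T:Compl}.

(ii)$\Rightarrow$(iii) If $(x_n)$ is Cauchy, then $f=\lim\hat x_n$ is
continuous and admissible, so $f\in\Sigma(G,u)$. By \ref{Pa:Facts}(c)
there is an increasing sequence $(y_n)$ with $f-1/n\leq\hat y_n\leq f$.
This proves (M). In the situation of (C), both $a$ and $b$ belong to the
directed set $\dnw f$, where $f=\lim\hat c_n$.

(iii)$\Rightarrow$(ii) Let $q\in\Adm(S)$ and $\eta>0$.

\begin{claim}
Let $a,b\in\dnw q$ and $c_0\in\ag(q+\eta)$ with $a,b\leq c_0$. Then $c_0$
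is the first term of a decreasing Cauchy sequence of upper bounds $c_n$
of $\{a,b\}$ such that $f=\lim\hat c_n$ satisfies
$\hat c_0-2\eta\leq f\leq q$.
\end{claim}

\begin{proof}[Proof of Claim]
Put $\eta_n=2^{-n}\eta$, and suppose that $c_n\in\ag(q+\eta_n)$ and
$c_n\geq a,b$. Then $\hat c_n-\eta_n\ll q$. By \eqref{Eq:Approx} and
\ref{Pa:Facts}(c), there is $y\in\ag(q+\eta_{n+1})$ with
$\hat c_n-\hat y\ll\eta_n$. By directedness we may take $y\geq a,b$. By
\eqref{Eq:Small} there is $v\geq0,c_n-y$ with $\|v\|<\eta_n$.
Interpolation gives $c_{n+1}$ with
\[
a,\ b,\ c_n-v\ \leq\ c_{n+1}\ \leq\ c_n,\ y.
\]
Then $c_{n+1}\in\ag(q+\eta_{n+1})$ and $\|c_n-c_{n+1}\|<\eta_n$. The Claim
follows.
\end{proof}

The set $\dnw q$ is a nonempty lower set. Any $a,b\in\dnw q$ have an upper
bound $c_0$ in $\ag(q+\eta)$, and then the Claim and (C) give one in
$\dnw q$. So $\dnw q$ is an interval. Now let $c_0\in\ag(q+\eta)$ be
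arbitrary, and apply the Claim with $a=b=c_0-Nu$, where $N\geq\eta$. By
(M) there is $y\in G$ with $f-\eta\leq\hat y\leq f$. Thus $y\in\dnw q$ and
$\hat y\geq\hat c_0-3\eta$. By \eqref{Eq:Approx},
$\Sup{\dnw q}\geq q-3\eta$. As $\eta$ is arbitrary, (ii) holds.
\end{proof}

If the intervals are not required to be closed, metrizability can take
the place of (C).

\begin{theorem}\label{T:Metr}
Suppose that $S$ is metrizable or that $G$ satisfies {\rm(C)}. Then
$\Sigma(G,u)=\Adm(S)$ if and only if $G$ satisfies {\rm(M)}.
\end{theorem}

\begin{proof}
The proof of (M) above used only that $\Sigma(G,u)=\Adm(S)$. Under (C),
the converse follows from Theorem~\ref{T:Corr}. So assume that $S$ is
metrizable and that (M) holds, and let $q\in\Adm(S)$. There are continuous
functions $g_k\ll q$ that increase to $q$. By \eqref{Eq:Approx} and
\ref{Pa:Facts}(c), we can choose inductively $y_k\in\ag(q+2^{-k})$ such
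that
\[
g_k\ll\hat y_k\qquad\text{and}\qquad\hat y_k-2^{-k}\ll\hat y_{k+1}.
\]
Then $\hat y_k\to q$ pointwise. By \eqref{Eq:Small} there are
$v_k\geq0,\,y_k-y_{k+1}$ with $\|v_k\|<2^{-k}$. The sums
$w_k=\sum_{j<k}v_j$ form a Cauchy sequence, and $(y_k+w_k)$ is increasing.
By (M) there is an increasing sequence $(z_k)$ with $\|w_k+z_k\|\to0$. So
$(y_k+w_k+z_k)$ is increasing, and it generates an interval with supremum
$q$.
\end{proof}

For example, the lattice-ordered group of rational sequences that
converge to an integer satisfies (M). Indeed, if $f$ is a uniform limit
of such sequences, choose rationals $y_k(i)$, increasing in $k$, with
$0\leq f(i)-y_k(i)\leq1/(i+k)$. This group satisfies the full conclusion
of Wehrung's Theorem, although it is not complete and fails (I). So
countability is needed in the second part of Theorem~\ref{T:Isol}.

The next example shows that the hypothesis of Theorem~\ref{T:Metr} cannot
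be dropped either.

\begin{example}\label{E:NonArch}
There is a norm-complete dimension group with order-unit, with only one
discrete extremal state, such that $\Sigma(G,u)\neq\Adm(S)$.
\end{example}

\begin{proof}
Let $X$ be the one-point compactification of the discrete space
$\omega_1\times\{0,1\}$. Let $G$ be the group of continuous functions
$x\colon X\to\RR$ with $x(\infty)\in\ZZ$, and put $u=1$. Write
$x_\alpha=(x(\alpha,0),x(\alpha,1))$. Give $\RR^2$ the positive cone
$\{(0,0)\}\cup(0,\infty)^2$, and let $x\geq0$ mean that $x_\alpha\geq0$
for all $\alpha$. Then $G$ is unperforated, $u$ is an order-unit, and the
norm is the supremum norm. So $G$ is complete, and its states are given
by the Radon probability measures on $X$. The only discrete extremal
state is evaluation at $\infty$.

Let $a,b\leq c,d$, and let $z$ be the pointwise maximum of $a$ and $b$. If
$a_\alpha$ and $b_\alpha$ are comparable, then
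$a_\alpha,b_\alpha\leq z_\alpha\leq c_\alpha,d_\alpha$. The remaining
indices form a countable set $\{\alpha_1,\alpha_2,\dots\}$, because $a$
and $b$ are constant outside a countable set. At such an index, each
coordinate of $z$ is strictly below the corresponding coordinates of $c$
and $d$. Adding a sufficiently small $\varepsilon_k\in(0,1/k)$ to both
coordinates of $z_{\alpha_k}$ yields an interpolant. So $G$ is a dimension
group.

The function $q(\mu)=\mu(\omega_1\times\{1\})$ is admissible. Suppose that
it is the supremum of an interval $\ag$. Some $x\in\ag$ has
$x(\infty)=0$, and hence $x_\alpha=(0,0)$ for some $\alpha$. There is
$y\geq x$ in $\ag$ with $y(\alpha,1)>0$. Then $y(\alpha,0)>0$ as well,
whereas $q$ vanishes at the point mass at $(\alpha,0)$. This contradicts
$\hat y\leq q$.
\end{proof}

\section{The complexity of $\Sigma(G,u)$}

If $G$ is countable, then $\Aff(S)$ is a separable Banach space. Consider
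a condition on $q\in\Aff(S)$ of the form ``$(q,z)\in\mathcal B$ for all
$z\in Z$'', where $Z$ is a Polish space and $\mathcal B$ is Borel. Here
$z$ may range over extremal states, as in Wehrung's Theorem, or over
sequences or compact sets of states. Every such condition defines a
coanalytic set. By the following theorem, none of them describes
$\Sigma(G,u)$ in general.

\begin{theorem}\label{T:Anal}
There is a countable Archimedean dimension group with order-unit $(G,u)$
such that $\Sigma(G,u)\cap\Aff(S)$ is a complete analytic subset of
$\Aff(S)$. In particular, this set is not coanalytic.
\end{theorem}

\begin{proof}
Let $W$ be the set of nonempty finite sequences of positive integers, and
put
\[
L=W\times\NN,\qquad X=\{*\}\sqcup\NN\sqcup\NN^2\sqcup L.
\]
We give each point other than $*$ a finite set of \emph{parents}. The
parent of $i\in\NN$ is $*$, the parent of $(i,j)\in\NN^2$ is $i$, and the
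parents of $(\sigma,l)\in L$ are the points $(i,\sigma_i)$ for
$1\leq i\leq|\sigma|$. A function is \emph{balanced} at a point if its
value there is the mean of its values at the parents. Let $G$ be the
group of all $x\colon X\to\QQ$ that are balanced at all but finitely many
points and satisfy $x(i)\in\frac1{i!}\ZZ$ for all $i\in\NN$. Order $G$
pointwise and put $u=1$.

Let $E\subseteq X$ be finite, contain $*$, and contain the parents of its
elements. Let $G_E$ be the group of those $x\in G$ that are balanced
outside $E$. All values of such an $x$ are convex combinations of its
values on $E$. Restriction is an isomorphism of ordered groups from $G_E$
onto $\prod_{p\in E}H_p$. Here $H_i=\frac1{i!}\ZZ$ for $i\in\NN$, while
$H_*=\frac1{k!}\ZZ$ with $k=\min(\NN\setminus E)$, and $H_p=\QQ$
otherwise. As $G$ is the directed union of the $G_E$, it is a countable
dimension group with order-unit $u$. It is Archimedean, and
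$\|x\|=\sup_X|x|$.

Thus $\phi$ extends to an isometry $f\mapsto\hat f$ from the closure
$\overline G$ of $G$ in $\ell^\infty(X)$ into $\Aff(S)$. By
\ref{Pa:Facts}(c), a function in $\Aff(S)$ belongs to $\Sigma(G,u)$
exactly when it is the uniform limit of $(\hat x_k)$ for an increasing
sequence $(x_k)$ of $G$. So $\Sigma(G,u)\cap\Aff(S)$ is analytic.

Fix $c\colon L\to\QQ\cap(0,1]$ such that $\{c\geq\varepsilon\}$ is finite
for each $\varepsilon>0$. For $R\subseteq W$, let $f_R$ be equal to $-c$
on $R\times\NN$ and to $0$ elsewhere. No point of $L$ is a parent, so $G$
contains every $\QQ$-valued function whose support is a finite subset of
$L$. Hence $f_R\in\overline G$. The map $R\mapsto f_R$ is continuous on
$2^W$.

\begin{claim}
We have $\hat f_R\in\Sigma(G,u)$ if and only if there is
$\beta\in\NN^\NN$ such that each $\sigma\in R$ satisfies
$\sigma_i<\beta_i$ for some $i\leq|\sigma|$.
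\end{claim}

\begin{proof}[Proof of Claim]
Let $(x_k)$ increase to $f_R$. For each $i$, the values $x_k(i)$ lie in a
discrete group, so $x_{k_i}(i)=0$ for some $k_i$. Since $x_{k_i}$ is
balanced at all but finitely many points, there is $\beta_i$ with
$x_{k_i}(i,j)=0$ for all $j\geq\beta_i$. The same then holds for all $x_k$
with $k\geq k_i$. Suppose that $\sigma\in R$ and $\sigma_i\geq\beta_i$ for
all $i\leq|\sigma|$. Then some $x_k$ vanishes at all the points
$(i,\sigma_i)$. For large $l$ we get $x_k(\sigma,l)=0>f_R(\sigma,l)$, a
contradiction.

Conversely, let $\beta$ be as stated. Let $y_k$ be $0$ at the points
$i\leq k$ and at the points $(i,j)$ with $i\leq k$ and $j\geq\beta_i$. Let
it be $-1/k!$ at all other points outside $L$, and balanced on $L$. Then
$(y_k)$ is an increasing sequence of $G$, and $-1/k!\leq y_k\leq0$. If
$\sigma\in R$, then $y_k$ vanishes at no more than $k$ parents of
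$(\sigma,l)$, and not at all of them. So $y_k\leq-1/(k+1)!$ on
$R\times\NN$. Consequently the pointwise minimum $x_k$ of $y_k$ and $f_R$
differs from $y_k$ only on a finite subset of $L$, and $x_k\in G$. The
sequence $(x_k)$ increases uniformly to $f_R$.
\end{proof}

For a tree $T$ on $\NN$, let $R(T)$ be the set of all $\sigma\in W$ such
that no $\tau\in T$ of the same length satisfies $\tau\leq\sigma$
coordinatewise. The map $T\mapsto R(T)$ is continuous, since only
finitely many $\tau$ lie below a given $\sigma$. A sequence $\beta$
satisfies the condition of the Claim for $R(T)$ exactly when each of its
nonempty initial segments lies coordinatewise above a node of $T$. By
K\"onig's Lemma, such a $\beta$ exists if and only if $T$ has an infinite
branch. So $T\mapsto\hat f_{R(T)}$ reduces the set of ill-founded trees
continuously to $\Sigma(G,u)\cap\Aff(S)$. The former set is complete
analytic \cite[Theorem 27.1]{Kech}.
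\end{proof}

\section{Ranks in C*-algebras of stable rank one}\label{S:Rank}

Let $A$ be a nonzero separable unital C*-algebra of stable rank one. Its
normalized $2$-quasitraces form a metrizable Choquet simplex $S$
\cite{BH}. For $\tau\in\ex S$, put $\deg\tau=k$ if $\tau$ is the
normalized trace of an irreducible representation of dimension
$k<\infty$, and $\deg\tau=\infty$ otherwise. The \emph{rank} of an element
$x=[a]$ of the Cuntz semigroup $\Cu(A)$, where
$a\in(A\otimes\mathcal K)_+$, is the admissible function
\[
\hat x(\tau)=d_\tau(a)=\lim_n\tau(a^{1/n}).
\]

\begin{parag}\label{Pa:Cu}
Write $u=[1]$, and write $\prec$ for the way-below relation of $\Cu(A)$.
We shall use the following results. For the first two, see \cite{CEI},
\cite{ERS} and \cite[Section 2]{APRT}.
\begin{itemize}
\item[(a)] Increasing sequences have suprema. There is a countable set
$B$ such that every element is the supremum of a $\prec$-increasing
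sequence in $B$. We have $Nu\prec Nu$ for all integers $N\geq0$. If
$x\prec y$, then $x\leq Nu$ for some $N$, and $x\prec z\prec y$ for some
$z$.
\item[(b)] The rank map preserves addition, order, and suprema of
increasing sequences.
\item[(c)] If $x'\prec x\leq z$, then $x'+w\leq z\leq x+w$ for some $w$
\cite[Lemma 7.1]{RW}.
\item[(d)] If $x+z\prec y+z$, then $x\prec y$ \cite[Theorem 4.3]{RW}.
\item[(e)] $\Cu(A)$ has interpolation \cite[Theorem 3.5]{APRT}.
\item[(f)] For $\tau\in\ex S$, we have
$\min\{\hat x(\tau),\hat y(\tau)\}=\sup\{\hat z(\tau)\colon z\leq x,y\}$
\cite[Theorem 4.7]{Thi20}.
\end{itemize}
\end{parag}

Let $P$ be the set of elements of $\Cu(A)$ that lie below a multiple of
$u$. If $x\prec y$, there are a positive matrix $b$ over $A$ and
$\varepsilon>0$ with $x\leq[(b-\varepsilon)_+]$ and $[b]\leq y$. Put
$h(t)=\min\{t/\varepsilon,1\}$. The affine continuous function
$\tau\mapsto\tau(h(b))$ lies between $\hat x$ and $\hat y$. So
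$(P,\prec)$ is a ranked set over $S$.

The next two lemmas follow the methods of \cite{Thi20} and \cite{APRT}.
We give the proofs because finite-dimensional representations are
allowed here.

\begin{lemma}\label{L:Dual}
Let $a'\prec a$ and $b'\prec b$ in $P$, let $\tau\in\ex S$, and let
$\lambda>\hat a(\tau),\hat b(\tau)$. Then there is $c\in P$ with
$a',b'\prec c$ and $\hat c(\tau)<\lambda$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is finite. Choose $N$ with $a,b\leq Nu$. By
\ref{Pa:Cu}(c), there are $x$ and $y$ with $a'+x\leq Nu\leq a+x$ and
$b'+y\leq Nu\leq b+y$. Then $\hat x(\tau),\hat y(\tau)>N-\lambda$. By
\ref{Pa:Cu}(f), there are $z'\prec z\leq x,y$ with
$\hat z'(\tau)>N-\lambda$. Choose $c$ with $z'+c\leq Nu\leq z+c$. Then
$\hat c(\tau)<\lambda$. Moreover $a'+z\leq Nu\prec Nu\leq c+z$, so
$a'\prec c$ by \ref{Pa:Cu}(d). Likewise $b'\prec c$.
\end{proof}

\begin{lemma}\label{L:CuRich}
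The ranked set $P$ is rich.
\end{lemma}

\begin{proof}
Let $q\gg0$ in $\varLambda(S)$. Note that $0\in P_q$.

(R2) Let $a'\prec a_0$ and $b'\prec b_0$ in $P$, with
$\hat a_0,\hat b_0<q$ on $\ex S$. Choose sequences with
$a'\prec a_{k+1}\prec a_k$ and $b'\prec b_{k+1}\prec b_k$, and put
\[
U=\{c\in P\colon a_k,b_k\prec c\text{ for some }k\}.
\]
By Lemma~\ref{L:Dual}, for each $\tau\in\ex S$ there is $c\in U$ with
$\hat c(\tau)<q(\tau)$. Let $c_1,c_2\in U$, with a common index $k$. There
are $c_i'\prec c_i$ with $a_k,b_k\leq c_i'$. By interpolation, some $c$
satisfies $a_k,b_k\leq c\leq c_1',c_2'$. Then
$a_{k+1},b_{k+1}\prec c\prec c_1,c_2$. So $U$ is downward directed, and
Lemma~\ref{L:Desc} gives $c\in U$ with $\hat c\ll q$. Any $c'\in U$ with
$c'\prec c$ is an upper bound of $a'$ and $b'$ in $P_q$.

(R3) Let $\tau\in\ex S$. We first check that
$\{\hat x(\tau)\colon x\in P\}$ is dense in $\Gamma_\tau\cap[0,\infty)$.
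If $\deg\tau=k<\infty$, a positive lift of a rank one projection gives
the value $1/k$. Otherwise, since $\tau$ is extremal, the quotient of $A$
by the ideal $\{a\colon\tau(a^*a)=0\}$ is infinite-dimensional. For each
$N$ it contains $N$ pairwise orthogonal nonzero positive elements, and
one of them gives a value in $(0,1/N]$. In both cases, take multiples.

Now let $r\in\Gamma_\tau$ with $0<r<q(\tau)$, and let $0<\rho<r$. By
\ref{Pa:Cu}(a), (b) and (f), the set
$V=\{x\in P\colon\hat x(\tau)>\rho\}$ is downward directed. We show that
for each $\sigma\in\ex S$, some $x\in V$ has $\hat x(\sigma)<q(\sigma)$.
For $\sigma=\tau$ this follows from the preceding paragraph.

Let $\sigma\neq\tau$. Some positive contraction $a\in A$ has
$\tau(a)\neq\sigma(a)$. Replacing $a$ by $1-a$ if necessary, we have
$\tau(a)>\sigma(a)$. Since $\tau(a)=\int_0^1d_\tau((a-t)_+)\,dt$, and
likewise for $\sigma$, some $w\in P$ has $\hat w(\tau)>\hat w(\sigma)$. So
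there are a multiple $y$ of $w$, an integer $N\geq0$ and $y'\prec y$ such
that $\hat y(\sigma)\leq N$ and $\hat y'(\tau)>N+\rho$.
Lemma~\ref{L:Dual} gives $c\geq y',Nu$ in $P$ with
$\hat c(\sigma)<N+q(\sigma)$. By \ref{Pa:Cu}(c), $c=Nu+x$ for some $x$,
and this $x$ is as required.

By Lemma~\ref{L:Desc}, some $x\in V$ satisfies $\hat x\ll q$. Any
$x'\in V$ with $x'\prec x$ lies in $P_q$. Letting $\rho$ tend to $r$, we
obtain (R3).
\end{proof}

\begin{theorem}\label{T:Rank}
Let $A$ be a separable unital C*-algebra of stable rank one. The
following are equivalent:
\begin{itemize}
\item[\rm(i)] every strictly positive admissible function on $S$ is the
rank of an element of $\Cu(A)$;
\item[\rm(ii)] $S$ satisfies {\rm(I)}.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii) and let $q\gg0$ be admissible. By Lemmas~\ref{L:CuRich} and
\ref{L:Suff}, $q=\Sup{\ag}$ for an upward directed $\ag\subseteq P$. As
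$S$ is second countable and ranks are \lsc, some countable subset of
$\ag$ has the same supremum. Hence so does an increasing sequence in
$\ag$, and its supremum in $\Cu(A)$ has rank $q$.

Conversely, every rank is the supremum of an increasing sequence in
$\phi[B\cap P]$, with $B$ as in \ref{Pa:Cu}(a). So (i) implies (ii) by
Lemma~\ref{L:Nec}.
\end{proof}

If $A$ has no finite-dimensional representations, then every $F_n$ is
empty, and we recover the theorem of \cite{APRT} quoted in the
Introduction.

Stable rank one cannot simply be omitted. A separable unital
$k$-homogeneous C*-algebra with nonzero Dixmier--Douady class satisfies
(I), yet the admissible constant $1/k$ is not a rank. Indeed, a positive
element of rank one in every fibre can be normalized to a projection of
rank one in every fibre, and such a projection forces the class to
vanish.

Two questions remain open. The first concerns groups that satisfy
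neither (I) nor (C) and have a non-metrizable state space. For these,
our only criterion for $\Sigma(G,u)=\Adm(S)$ is that of
Theorem~\ref{T:Compl}.

\begin{problem}
For arbitrary interpolation groups with order-unit, can the equality
$\Sigma(G,u)=\Adm(S)$ be characterized by a condition that involves only
sequences of elements of $G$?
\end{problem}

\begin{problem}
Find the analogue of Theorem~\ref{T:Rank} for non-unital algebras and the
cone of all \lsc\ $2$-quasitraces. The case without elementary
ideal-quotients is settled in \cite{APRT}.
\end{problem}

\end{document}
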